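\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\Trans}{\mathsf{Trans}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\ac}{\mathsf{c}}
\newcommand{\con}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}

\title{Compositionality of Non-linear Rewriting Rules with Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
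\maketitle

\begin{abstract}
Behr and Krivine proved concurrency and associativity theorems for linear Double-Pushout (DPO) and Sesqui-Pushout (SqPO) rules with nested conditions, under a list of sufficient assumptions on an $\cM$-adhesive category. We extend both theorems to rules that clone and merge. We replace the list by two properties which together are necessary and sufficient for the concurrency theorem, and which imply associativity. They hold for both semantics in every quasi-topos. They do not follow from $\cM$-adhesivity: in undirected multigraphs, SqPO merging followed by cloning is not expressible by any finite set of rules, whatever their conditions, and rule composition is not associative.
\end{abstract}

\section{Introduction and relation to previous work}

Rule composition makes it possible to study a rewriting system without choosing an object to rewrite. It rests on two theorems. The \emph{concurrency theorem} identifies two successive rewriting steps with one step along a composite rule. The \emph{associativity theorem} states that iterated composites do not depend on the bracketing.

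Behr and Krivine~\cite{BK} proved both theorems for \emph{linear} rules with nested application conditions. They assume an $\cM$-adhesive category that is balanced and has epi-$\cM$-factorizations, a strict $\cM$-initial object and $\cM$-effective unions. They leave open whether these assumptions are necessary~\cite[Sec.~2.3]{BK}, and they report that their proofs do not easily extend to non-linear rules~\cite[Sec.~5.1]{BK}. This paper treats non-linear rules with conditions, and determines exactly what the concurrency theorem requires.

\subsection{Related work}

\paragraph{Non-linear rules.}
The closest later work is that of Behr, Harmer and Krivine. In~\cite{BHK21} they prove concurrency for non-linear SqPO rules in quasi-topoi, and for non-linear DPO rules in rm-adhesive categories, a class that excludes simple graphs. In~\cite{BHK23} they derive concurrency and associativity from axioms on a double category of derivations, and give sufficient conditions for these axioms. These theorems concern rules without conditions. We take from this work the horizontal and vertical composition of derivations. Our least subderivations play the role of their multi-sums, multi-pushout complements and augmentations. Our property (H) is of Beck--Chevalley type, as is a property studied in~\cite{BHK23}.

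\paragraph{Conditions.}
The calculus of nested conditions and the concurrency theorem for linear DPO rules with conditions are found in~\cite{HP,EGHLO}. Danos et al.~\cite{DHHS} move conditions over arbitrary spans, but only in a reversible variant of SqPO rewriting. Brenas, Echahed and Strecker~\cite{BES} give a Hoare calculus for cloning and merging in concrete graphs. We know of no earlier concurrency or associativity theorem for unrestricted non-linear rules with nested conditions.

\paragraph{Rule algebras and tracelets.}
Associativity is what rule algebras require~\cite{BS}. The description of iterated composites by minimal derivations, called tracelets, is due to Behr~\cite{Behr}. Our proof of associativity contracts adjacent steps of a tracelet. For linear DPO rules without conditions, this operation is the inner face map of Behr and Kock~\cite{BKock}.

\subsection{A motivating example: merging and cloning vertices}\label{sec:mot}

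Consider the two rules of discrete graphs, written with the input on the right,
\begin{equation}\label{eq:ms}
r_{\mathrm{merge}}=(\{*\}\leftarrow\{a,b\}=\{a,b\}),\qquad
r_{\mathrm{split}}=(\{1,2\}=\{1,2\}\rightarrow\{*\}).
\end{equation}
Their composite as spans has the four vertices $a_1,a_2,b_1,b_2$ in the middle. It first splits $a$ and $b$, and then merges $a_j$ with $b_j$.

In SqPO semantics, splitting copies all incident edges. A directed edge from $a$ to $b$ yields four edges, both under the two rules in succession and under their composite. An undirected edge yields four edges under the composite, but only three under the two rules, since an undirected loop has only three copies. So some hypothesis on the category is needed.

In DPO semantics, splitting distributes the incident edges non-deterministically. A condition on the match cannot see this choice, so we attach conditions to the middle object of a rule. This also solves a second problem. In simple graphs, the composite has several different applications that describe the same two-step derivation. A condition selects exactly one of them.

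\subsection{Overview of main results and structure of the paper}

Section~\ref{sec:prelim} fixes a semantics and a class of rules, and introduces two properties. Property (J) asks that certain least subobjects exist. Property (H) asks that pushouts be preserved by certain pullbacks. The results are as follows.
\begin{itemize}
\item Under (J), nested conditions can be transported over every rule (Theorem~\ref{thm:trans}).
\item Under (J) and (H), rules with nested conditions satisfy concurrency and associativity (Theorems~\ref{thm:conc} and~\ref{thm:assoc}). Conversely, concurrency for rules without conditions already implies (J) and (H) (Theorem~\ref{thm:nec}).
\item Both properties hold for all rules and both semantics in every quasi-topos, and for all DPO rules in every adhesive category. For linear rules they reduce to the existence of joins of subobjects, which replaces the whole list above (Proposition~\ref{prop:inst}).
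\item For finite directed multigraphs and simple graphs, rules with finite conditions have finitely many composites, again with finite conditions (Theorem~\ref{thm:fin}). Non-monic matches reduce to monic ones (Proposition~\ref{prop:matches}).
\item For each semantics there is a finitary $\cM$-adhesive category in which associativity fails and no finite set of rules can serve as a composite (Theorem~\ref{thm:counter}).
\end{itemize}

\section{Category-theoretical preliminaries}\label{sec:prelim}

\subsection{$\cM$-adhesive categories and final pullback complements}

Throughout, $(\bfC,\cM)$ is an $\cM$-adhesive category~\cite[Def.~1]{BK}. We write $\mono$ for morphisms in $\cM$, and ``subobject'' means $\cM$-subobject. We use the following standard facts.
\begin{itemize}
\item[(A1)] $\cM$ is a class of monomorphisms that contains the isomorphisms and is closed under composition. Pullbacks and pushouts along $\cM$-morphisms exist, and $\cM$ is stable under both. In particular, if $gf\in\cM$ and $g$ is monic, then $f\in\cM$.
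\item[(A2)] A pushout along an $\cM$-morphism is a pullback. It remains a pushout when pulled back along an $\cM$-morphism into its last corner.
\end{itemize}
We write $\Box(K,I,D,X)$ for a commutative square with top $K\to I$, bottom $D\to X$ and vertical sides $K\to D$ and $I\to X$. Such a square is a \emph{final pullback complement} (FPC)~\cite{CHHK} if it is a pullback and, for every $Z\to X$, the restriction map
\begin{equation}\label{eq:fpc}
\Hom_X(Z,D)\longrightarrow\Hom_I(Z\times_XI,K)
\end{equation}
is bijective. The facts we need about FPCs are in Lemma~\ref{lem:fpc} in the appendix.

The \emph{hull} of a family of morphisms into $X$ is the least subobject of $X$ through which they all factor, if it exists. The hull of two subobjects is their \emph{join}.

\subsection{Rules, derivations and subderivations}

\begin{assumption}\label{as}
We fix a semantics, DPO or SqPO, and two classes $\cO$ and $\cI$, each equal either to $\cM$ or to the class of all morphisms. If neither is $\cM$, we assume that $\bfC$ has pullbacks. For SqPO we assume that every $K\to I\mono X$ with $K\to I$ in $\cI$ has an FPC, and that its bottom $D\to X$ is in $\cI$.
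\end{assumption}

This assumption stays in force from now on. It only ensures that the semantics is defined and that the class of rules is closed under the constructions below.

A \emph{rule} is a span $r=(O\leftarrow K\to I)$ whose output leg $K\to O$ is in $\cO$ and whose input leg $K\to I$ is in $\cI$. We speak of \emph{linear} rules if $\cO=\cI=\cM$, of \emph{semi-linear} rules if at least one of the two is $\cM$, and of \emph{input-linear} rules if $\cI=\cM$.

\begin{definition}
A \emph{direct derivation} $\delta$ along $r$, from $X$ to $Y$, is a diagram
\begin{equation}\label{eq:dd}
\begin{CD}
O @<<< K @>>> I\\
@V{m^*}VV @V{k}VV @VV{m}V\\
Y @<<< D @>{\bar\imath}>> X
\end{CD}
\end{equation}
with vertical morphisms in $\cM$. The output (left) square is a pushout. The input (right) square is a pushout for DPO and an FPC for SqPO. We call $m$ the \emph{match} and $m^*$ the \emph{comatch}. The bottom row is again a rule, denoted $\bar\delta$. The \emph{seed} $s(\delta)$ is $k$ for DPO and $m$ for SqPO. Its domain is denoted $S(r)$.
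\end{definition}

Isomorphisms of derivations are the identity on the rule, unless stated otherwise. Every $\cM$-morphism out of $S(r)$ is the seed of a direct derivation, unique up to unique isomorphism. If $\varepsilon$ is a direct derivation along $\bar\delta$, stacking the diagrams gives a direct derivation $\varepsilon\circ\delta$ along $r$, with seed $s(\varepsilon)s(\delta)$. For SqPO this uses Lemma~\ref{lem:fpc}(ii).

\begin{lemma}[Restriction]\label{lem:res}
Let $\delta$ be as in~\eqref{eq:dd}, and let $a:A\mono X$ be a subobject containing $m$. There is a factorization $\delta=\varepsilon\circ\delta|_A$ in which $\varepsilon$ has match $a$, unique up to unique isomorphism. The bottom row of $\delta|_A$ has the form
\[
\varphi_\delta(A)\leftarrow D\times_XA\to A,
\]
with $\varphi_\delta(A)$ a subobject of $Y$. A subobject $B$ of $Y$ is contained in $\varphi_\delta(A)$ if and only if $B\times_YD\to D\to X$ factors through $a$. In particular, $\varphi_\delta$ is monotone.
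\end{lemma}
\begin{proof}
The input square of $\varepsilon$ must be a pullback. This forces the objects $D'=D\times_XA$ and $Y'=O+_KD'$, which gives uniqueness.

With these choices, $\Box(K,I,D',A)$ is the pullback of the input square of $\delta$ along $a$. It is therefore a pushout by (A2), or an FPC by Lemma~\ref{lem:fpc}(i). The square $\Box(D',A,D,X)$ is of the same kind, by pushout decomposition or Lemma~\ref{lem:fpc}(ii). By pushout decomposition, $\Box(D',Y',D,Y)$ is a pushout. Hence $Y'\to Y$ is in $\cM$ and $D'=Y'\times_YD$.

It follows that $B\le Y'$ implies $B\times_YD\le D'$. Conversely, suppose that $B\times_YD\le D'$. By (A2), $B$ is the pushout of $B\times_YO$ and $B\times_YD$ over $B\times_YK$. Both of these factor through the monomorphism $Y'\to Y$, hence so does $B$. Finally, $B\times_YD\le D'$ holds exactly when $B\times_YD\to X$ factors through $a$.
\end{proof}

A \emph{derivation} along $(r_n,\dots,r_1)$ is a sequence $\sigma=(\delta_n,\dots,\delta_1)$, where $\delta_j$ is a direct derivation along $r_j$ from $X_{j-1}$ to $X_j$. It is \emph{aligned} if the comatch of each step equals the match of the next. An \emph{extension} of $\sigma$ is an aligned derivation $e$ along $(\bar\delta_n,\dots,\bar\delta_1)$. Stacking step by step gives a derivation $e\circ\sigma$, of which $\sigma$ is a \emph{subderivation}.

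A subobject $A_0$ of $X_0$ is a \emph{support} of $\sigma$ if, for $j=1,\dots,n$ in turn, $A_{j-1}$ contains the match of $\delta_j$, where $A_j:=\varphi_{\delta_j}(A_{j-1})$. Lemma~\ref{lem:res} has the following consequences.
\begin{itemize}
\item The subderivations of $\sigma$ are exactly its restrictions $\sigma|_A$ to supports.
\item Supports are upward closed. The supports of $\sigma|_A$ are the supports of $\sigma$ below $A$.
\item If $\sigma$ is aligned, then every subobject containing its first match is a support, and the restrictions are aligned.
\end{itemize}
We call $\sigma$ \emph{minimal} if $X_0$ is its only support.

\subsection{Summary: the two properties required for compositionality}

\begin{definition}\label{def:JH}
We consider the following properties of the data fixed in Assumption~\ref{as}.
\begin{itemize}
\item[(J)] For every direct derivation~\eqref{eq:dd} and every $b:B\mono D$, the pair $(m,\bar\imath\, b)$ has a hull.
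\item[(H)] Let
\begin{equation}\label{eq:mid}
\begin{CD}
K_2 @>>> N @<<< K_1\\
@VVV @VVV @VVV\\
D_2 @>>> X @<<< D_1
\end{CD}
\end{equation}
consist of the input square of a direct derivation (left) and the output square of a direct derivation (right). Then the pullback of the right square along $D_2\to X$ is a pushout. For DPO, the pullback of the left square along $D_1\to X$ is also a pushout.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:inst}
\begin{enumerate}
\item[(i)] (J) implies that any two subobjects of an object have a join. For DPO, and for input-linear SqPO rules, the converse holds.
\item[(ii)] (J) holds if every object has finitely many subobjects, or if $\bfC$ has binary coproducts and essentially unique epi-$\cM$-factorizations.
\item[(iii)] (H) always holds for linear DPO rules and for input-linear SqPO rules.
\item[(iv)] (H) holds for semi-linear rules if pushouts of spans of $\cM$-morphisms are stable under pullback. It holds for all rules if pushouts along $\cM$-morphisms are stable under pullback.
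\end{enumerate}
In particular, (J) and (H) hold for all DPO and SqPO rules in a quasi-topos, with $\cM$ the regular monomorphisms, and for all DPO rules in an adhesive category.
\end{proposition}
\begin{proof}
(i) For identity rules, (J) states that joins exist. If $\cI=\cM$, then $\bar\imath\, b\in\cM$ and the hull is a join. For DPO, (A1) and (A2) show that $A\mapsto D\times_XA$ and $D'\mapsto I+_KD'$ are inverse order isomorphisms between the subobjects of $X$ above $I$ and those of $D$ above $K$. So the hull is $I+_K(K\vee B)$.

(ii) In the first case, intersect all subobjects through which both morphisms factor. In the second, let $ne$ be the factorization of their copairing. If the copairing also equals $n'g$ with $n'\in\cM$, factorize $g$; uniqueness gives $n\le n'$.

(iii) Every pullback in (H) is taken along an $\cM$-morphism, so (A2) applies.

(iv) For semi-linear rules, each pullback in (H) is either taken along an $\cM$-morphism or applied to a pushout of two $\cM$-morphisms. The second claim is immediate.

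A quasi-topos has finite limits and colimits, is $\cM$-adhesive, and has stable pushouts, FPCs along $\cM$ and epi-$\cM$-factorizations; see the facts collected in~\cite[Sec.~2]{BHK21}. An adhesive category has pullbacks, stable pushouts along monomorphisms and binary unions of subobjects~\cite{LS}.
\end{proof}

\begin{lemma}[Cores]\label{lem:core}
Under (J), every derivation $\sigma$ has a least support. Thus $\sigma=e\circ\tau$ with $\tau$ minimal, uniquely up to unique isomorphism. We call $\tau$ the \emph{core} of $\sigma$.
\end{lemma}
\begin{proof}
For one step, the least support is the match. For $n>1$, let $B$ be the least support of $(\delta_n,\dots,\delta_2)$. A subobject $A$ is a support of $\sigma$ exactly when it contains the match $m_1$ and $B\le\varphi_{\delta_1}(A)$. By Lemma~\ref{lem:res}, the least such $A$ is the hull of $m_1$ and $B\times_{X_1}D_1\to X_0$, where $D_1$ is the middle object of $\bar\delta_1$. This hull exists by (J). A restriction $\sigma|_A$ is minimal only for the least support.
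\end{proof}

\section{Conditions and their transport}

\subsection{Core definitions}

\emph{Conditions} over an object $P$ are built from $\true$ by negation, conjunction and the constructor $\exists(a,\ac)$, where $a:P\to A$ is a morphism and $\ac$ is a condition over $A$~\cite{HP,EGHLO}. A morphism $p:P\to X$ satisfies $\exists(a,\ac)$ if there is $q:A\mono X$ with $qa=p$ and $q\vDash\ac$. The connectives have their usual meaning. Conjunctions may be infinite, with index sets in a universe in which $\bfC$ is small; finiteness is treated in Section~\ref{sec:fin}. Two conditions are \emph{equivalent} if the same $\cM$-morphisms satisfy them.

\begin{definition}
A \emph{rule with conditions} is a pair $R=(r,\ac)$, where $\ac$ is a condition over $S(r)$. A direct derivation along $R$ is a direct derivation along $r$ whose seed satisfies $\ac$.
\end{definition}

For SqPO this is the definition of~\cite{BK}. For linear DPO rules it is equivalent to that definition (Remark~\ref{rem:compare}). For non-linear DPO rules, conditions on the match would not suffice (Theorem~\ref{thm:counter}(iii)).

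\subsection{A transport construction for arbitrary rules}

A rule has three \emph{positions}, $O$, $K$ and $I$. For a position $P$, write $\delta_P:P\mono P(\delta)$ for the corresponding column of a direct derivation $\delta$. Given $q:B\mono P(\delta)$, call the pair $(\delta,q)$ \emph{minimal} if $q$ does not factor through position $P$ of any proper subderivation of $\delta$.

\begin{definition}
Let $p:A\to P$ be a morphism into a position of $r$, and let $\ac$ be a condition over $A$. The condition $\Trans(r,p,\ac)$ over $S(r)$ is defined by recursion on $\ac$. It preserves $\true$, negation and conjunction. For $a:A\to B$,
\begin{equation}\label{eq:trans}
\Trans\bigl(r,p,\exists(a,\ac)\bigr):=\bigvee_{(\delta,q)}\exists\bigl(s(\delta),\Trans(\bar\delta,q,\ac)\bigr).
\end{equation}
The disjunction ranges over the isomorphism classes of minimal pairs in which $\delta$ is a direct derivation along $r$ and $q:B\mono P(\delta)$ satisfies $qa=\delta_Pp$.
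\end{definition}

For an identity rule, this is the usual shift of a condition along $p$.

\begin{theorem}[Transport]\label{thm:trans}
Assume (J). For every direct derivation $\varepsilon$ along $r$,
\[
s(\varepsilon)\vDash\Trans(r,p,\ac)\quad\Longleftrightarrow\quad\varepsilon_P\,p\vDash\ac .
\]
\end{theorem}
\begin{proof}
We use induction on the condition, for all $r$ and $p$ at once. Only the case $\exists(a,\ac)$ needs an argument.

\emph{``$\Rightarrow$'' direction.} There are a pair $(\delta,q)$ as in~\eqref{eq:trans} and $n\in\cM$ with $s(\varepsilon)=n\,s(\delta)$ and $n\vDash\Trans(\bar\delta,q,\ac)$. Let $\varepsilon'$ be the direct derivation along $\bar\delta$ with seed $n$. Then $\varepsilon'\circ\delta$ and $\varepsilon$ have the same seed, so we may identify them. By induction, $\varepsilon'_Pq\vDash\ac$. Moreover $\varepsilon'_Pq\in\cM$ and $\varepsilon'_Pqa=\varepsilon_Pp$, so $\varepsilon'_Pq$ is the required witness.

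\emph{``$\Leftarrow$'' direction.} Write $\varepsilon$ as in~\eqref{eq:dd}. Let $\hat q:B\mono P(\varepsilon)$ satisfy $\hat qa=\varepsilon_Pp$ and $\hat q\vDash\ac$. There is a least subderivation $\delta$ of $\varepsilon$ whose position $P$ contains $\hat q$. Indeed, by Lemma~\ref{lem:res} and (J), its support is the hull of $m$ and
\begin{equation}\label{eq:three}
B\mono X\quad(P=I),\qquad B\mono D\to X\quad(P=K),\qquad B\times_YD\mono D\to X\quad(P=O).
\end{equation}
Write $\varepsilon=\varepsilon'\circ\delta$ and $\hat q=\varepsilon'_Pq$. Then $q\in\cM$ and $(\delta,q)$ is minimal. Since $\varepsilon'_P$ is monic, $qa=\delta_Pp$. By induction, $s(\varepsilon')\vDash\Trans(\bar\delta,q,\ac)$. As $s(\varepsilon)=s(\varepsilon')s(\delta)$, the disjunct indexed by $(\delta,q)$ holds.
\end{proof}

\section{Compositional associative rewriting with conditions}

\subsection{Contraction and saturation}

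Let $\rho_2=(O\leftarrow K_2\to N)$ and $\rho_1=(N\leftarrow K_1\to I)$ be rules, and put $K=K_2\times_NK_1$. Then
\[
\rho_2\rho_1:=(O\leftarrow K\to I)\qquad\text{and}\qquad\pi:=(K_2\leftarrow K\to K_1)
\]
are rules. An aligned pair $e=(\varepsilon_2,\varepsilon_1)$ along $(\rho_2,\rho_1)$ has two inner squares as in~\eqref{eq:mid}. Composing each of its two rows by pullback gives a diagram of the shape~\eqref{eq:dd}, the \emph{contraction} $\con e$. Its middle column is $K\to D:=D_2\times_XD_1$.

Both squares in~\eqref{eq:mid} are pullbacks, so $K=N\times_XD$. Hence $K\to D$ is in $\cM$, and the two pulled-back squares in (H) are $\Box(K,K_2,D,D_2)$ and $\Box(K,K_1,D,D_1)$.

Pullbacks are functorial, so $\con{e'\circ e}=\con{e'}\circ\con e$ for every extension $e'$ of $e$. Composition of spans is associative, so longer aligned derivations have contractions that do not depend on the bracketing. As usual, we suppress the canonical isomorphisms in such equations.

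\begin{lemma}\label{lem:H}
(H) holds if and only if $\con e$ is a direct derivation for every aligned pair $e$.
\end{lemma}
\begin{proof}
\emph{``$\Rightarrow$'' direction.} The output square of $\con e$ is $\Box(K,K_2,D,D_2)$ pasted with the output square of $\varepsilon_2$, so it is a pushout. The input square is $\Box(K,K_1,D,D_1)$ pasted with the input square of $\varepsilon_1$. For DPO both pieces are pushouts. For SqPO the first piece is a pullback of an FPC, and the pasted square is an FPC by Lemma~\ref{lem:fpc}(i) and (iii).

\emph{``$\Leftarrow$'' direction.} Complete~\eqref{eq:mid} to an aligned pair by outer squares whose horizontal morphisms are identities. The two squares of its contraction are then the two pulled-back squares.
\end{proof}

For DPO, not every direct derivation along $\rho_2\rho_1$ need be a contraction. Given $k:K\mono D$, put $D_j=K_j+_KD$ and $X=N+_KD$. By pushout decomposition, the squares $\Box(K_j,N,D_j,X)$ are pushouts. Two more pushouts complete them to an aligned pair $\Phi(k)$. Call $k$ \emph{saturated} if $\Box(D,D_1,D_2,X)$ is a pullback, and define
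\[
\sat:=\bigwedge_{u:K\mono D'\text{ not saturated}}\neg\exists(u,\true).
\]
For SqPO we call every seed saturated and put $\sat:=\true$.

\begin{lemma}[Saturation]\label{lem:sat}
\begin{enumerate}
\item[(i)] If $k=nk'$ is saturated and $n\in\cM$, then $k'$ is saturated. Hence a seed satisfies $\sat$ if and only if it is saturated.
\item[(ii)] Assume (H). Contraction is an equivalence from the groupoid of aligned pairs along $(\rho_2,\rho_1)$ to the groupoid of direct derivations along $\rho_2\rho_1$ with saturated seed.
\end{enumerate}
\end{lemma}
\begin{proof}
For SqPO, (i) is trivial. In (ii), an object of either groupoid is determined up to unique isomorphism by its match $I\mono X_0$, and every such match occurs. Now consider DPO.

(i) Mark the objects built from $k'$ by primes. By pushout decomposition, $D'_j\to D_j$ and $X'\to X$ are pushouts of $n$, and so lie in $\cM$. Likewise $\Box(D',X',D,X)$ and $\Box(D'_j,X',D_j,X)$ are pushouts along $\cM$-morphisms, and so are pullbacks. Therefore
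\begin{equation}\label{eq:satpb}
\Box(D',D_1',D_2',X')\ \text{ is the pullback of }\ \Box(D,D_1,D_2,X)\ \text{ along }\ X'\mono X.
\end{equation}
If the latter square is a pullback, so is the former. Thus a saturated $k$ satisfies $\sat$. An unsaturated $k$ violates the conjunct $u=k$.

(ii) Let $k$ be the seed of $\con e$. By (H), the objects $D_1$, $D_2$ and $X$ of $e$ are the pushouts used to define $\Phi(k)$. So $e\cong\Phi(k)$ and $k$ is saturated. Conversely, if $k$ is saturated, then $\con{\Phi(k)}$ has seed $k$. Both constructions are given by universal properties, so they are functorial and these isomorphisms are natural.
\end{proof}

\begin{example}\label{ex:sat}
Take $\rho_1=r_{\mathrm{merge}}$ and $\rho_2=r_{\mathrm{split}}$ in the quasi-topos of directed simple graphs. Let $D$ consist of $K=\{a_1,a_2,b_1,b_2\}$, a vertex $w$, and the edges $a_1\to w$ and $b_2\to w$. Then $D_2\times_XD_1$ has all four edges from $K$ to $w$, so this seed is not saturated. Without $\sat$, the composite rule would count the same two-step derivation several times.
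\end{example}

\subsection{Sequential composition of rules with conditions}

In this subsection and the next two, we assume (J) and (H).

\begin{definition}\label{def:comp}
Let $R_j=(r_j,\ac_j)$ for $j=1,2$. An \emph{overlap} is a minimal derivation $\mu=(\mu_2,\mu_1)$ along $(r_2,r_1)$. Put $\rho_j=\bar\mu_j$ and $s_j=s(\mu_j)$. The \emph{composite} along $\mu$ is $R_\mu=(r_\mu,\ac_\mu)$, where $r_\mu=\rho_2\rho_1$ and
\[
\ac_\mu:=\begin{cases}
\Trans(\rho_1,s_1,\ac_1)\wedge\Trans(\rho_1,s_2,\ac_2)&\text{for SqPO},\\[2pt]
\sat\wedge\Trans(\pi,s_1,\ac_1)\wedge\Trans(\pi,s_2,\ac_2)&\text{for DPO}.
\end{cases}
\]
Here $s_1$ maps into the input position and $s_2$ into the output position, of $\rho_1$ or $\pi$ respectively. The overlap is \emph{admissible} if there is a direct derivation along $R_\mu$.
\end{definition}

\begin{lemma}\label{lem:key}
The direct derivations along $R_\mu$ are, up to isomorphism, the contractions $\con e$ of those extensions $e$ of $\mu$ for which $e\circ\mu$ is a derivation along $(R_2,R_1)$.
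\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sat}, it suffices to evaluate the two $\Trans$ conditions on the seed of $\con e$, where $e=(\varepsilon_2,\varepsilon_1)$. The steps of $e\circ\mu$ have seeds $s(\varepsilon_j)s_j$.

For SqPO, $\varepsilon_1$ is the direct derivation along $\rho_1$ with seed $s(\con e)$. For DPO, (H) says that the two squares $\Box(K,K_j,D,D_j)$ form the direct derivation along $\pi$ with seed $s(\con e)$. In both cases this derivation has match $s(\varepsilon_1)$ and comatch $s(\varepsilon_2)$. By Theorem~\ref{thm:trans}, the $j$-th $\Trans$ condition holds exactly when $s(\varepsilon_j)s_j\vDash\ac_j$.
\end{proof}

\subsection{Concurrency theorem for rules with conditions}

\begin{theorem}[Concurrency]\label{thm:conc}
Assume (J) and (H), and let $R_1,R_2$ be rules with conditions.
\begin{itemize}
\item \textbf{Synthesis:} Every derivation along $(R_2,R_1)$ from $X_0$ to $X_2$ has the form $e\circ\mu$ for an admissible overlap $\mu$, uniquely up to unique isomorphism. The contraction $\con e$ is a direct derivation along $R_\mu$ from $X_0$ to $X_2$.
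\item \textbf{Analysis:} Every direct derivation along $R_\mu$ has the form $\con e$ for an extension $e$ of $\mu$, uniquely up to unique isomorphism. The derivation $e\circ\mu$ is along $(R_2,R_1)$ and has the same first and last objects.
\end{itemize}
The two constructions are inverse to each other up to isomorphism.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:core}, derivations along $(r_2,r_1)$ correspond to pairs $(\mu,e)$ of an overlap and an extension of it. By Lemma~\ref{lem:sat}(ii), extensions of $\mu$ correspond to direct derivations along $r_\mu$ with saturated seed. Both correspondences are equivalences of groupoids and preserve $X_0$ and $X_2$. By Lemma~\ref{lem:key}, $\ac_1$ and $\ac_2$ hold on one side exactly when $\ac_\mu$ holds on the other.
\end{proof}

\subsection{Associativity of the composition of rules with conditions}

Let $R_1,\dots,R_n$ be rules with conditions, and let $\tau=(\delta_n,\dots,\delta_1)$ be a derivation along their underlying rules. Put $\langle\tau\rangle=\bar\delta_n\cdots\bar\delta_1$. Let $\cK(\tau)$ be the class of direct derivations along $\langle\tau\rangle$ that are isomorphic to $\con t$ for an extension $t$ of $\tau$ such that $t\circ\tau$ satisfies all $n$ conditions. We call $\tau$ a \emph{tracelet} if it is minimal and $\cK(\tau)\neq\emptyset$.

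Given a bracketing of $R_n\cdots R_1$, an \emph{iterated overlap} chooses an admissible overlap for each pair of brackets, from the inside outwards. It determines a composite rule with conditions. An isomorphism of iterated overlaps is a family of isomorphisms of the chosen overlaps, each lying over the isomorphisms of rules induced by the earlier ones.

\begin{theorem}[Associativity]\label{thm:assoc}
Assume (J) and (H), and let $n\ge2$. For every bracketing, the groupoid of iterated overlaps is equivalent to the groupoid of tracelets of $(R_n,\dots,R_1)$. The composite corresponding to $\tau$ has underlying rule $\langle\tau\rangle$, and its direct derivations are $\cK(\tau)$.

Consequently, the isomorphism classes of iterated overlaps for any two bracketings are in bijection. Corresponding composites have isomorphic underlying rules and equivalent conditions.
\end{theorem}
\begin{proof}
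For $n=2$ the first assertion is Lemma~\ref{lem:key}. Let $n>2$, and choose an innermost pair of brackets $(R_{j+1}R_j)$.

Given any derivation $\tau$ along $(r_n,\dots,r_1)$, write $(\delta_{j+1},\delta_j)=e\circ\mu$ with $\mu$ minimal. Let $\nu$ be obtained from $\tau$ by replacing these two steps with $\delta:=\con e$. By Lemmas~\ref{lem:core} and~\ref{lem:sat}(ii), $\tau\mapsto(\mu,\nu)$ is an equivalence onto the pairs in which the $j$-th step of $\nu$ is along $r_\mu$ and has saturated seed. Also $\langle\nu\rangle=\langle\tau\rangle$. We compare $\tau$ and $\nu$ in three steps.

\emph{Step 1: $\tau$ is minimal if and only if $\nu$ is.} The match of $\delta$ is the least support of $(\delta_{j+1},\delta_j)$, so $\delta$ and $(\delta_{j+1},\delta_j)$ have the same supports. Restricting $e$ to such a support $A$ gives $e=e''\circ e'$, and so $\delta=\con{e''}\circ\con{e'}$. Uniqueness in Lemma~\ref{lem:res} gives
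\[
\varphi_\delta(A)=\varphi_{\delta_{j+1}}\bigl(\varphi_{\delta_j}(A)\bigr).
\]
Hence $\tau$ and $\nu$ have the same supports.

\emph{Step 2: $\cK(\tau)=\cK(\nu)$, where the $j$-th rule of $\nu$ is $R_\mu$.} Let $t$ be an extension of $\tau$. Contracting $(t_{j+1},t_j)$ gives an extension $t'$ of $\nu$ with $\con{t'}=\con t$. The $j$-th step of $t'\circ\nu$ is $\con{(t_{j+1},t_j)\circ e}$. By Lemmas~\ref{lem:sat}(ii) and~\ref{lem:key}, $t\circ\tau$ satisfies its conditions if and only if $t'\circ\nu$ does.

It remains to show that every extension $t'$ of $\nu$ for which $t'\circ\nu$ satisfies its conditions arises in this way. Let $\varepsilon$ be its $j$-th step. By Lemma~\ref{lem:key}, $\varepsilon\circ\delta=\con f$ for an extension $f$ of $\mu$. Restrict $f$ to the match of $\varepsilon$, obtaining $f=f''\circ f'$. Then
\[
\varepsilon\circ\delta=\con{f''}\circ\con{f'},
\]
and uniqueness in Lemma~\ref{lem:res} identifies $\con{f'}$ with $\delta$ and $\con{f''}$ with $\varepsilon$. By Lemma~\ref{lem:sat}(ii), this identifies $f'$ with $e$. So $f''$ is an extension of $e$, and replacing $\varepsilon$ with $f''$ in $t'$ gives the required $t$.

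\emph{Step 3: every tracelet $\nu$ of $(R_n,\dots,R_\mu,\dots,R_1)$ occurs.} Its $j$-th step is a subderivation of a direct derivation along $R_\mu$. So $\mu$ is admissible, and the seed of that step is saturated by Lemma~\ref{lem:sat}(i).

Thus tracelets $\tau$ correspond to pairs of an admissible overlap $\mu$ and a tracelet $\nu$ of the shortened list, with the same $\langle\cdot\rangle$ and the same $\cK$. The first assertion follows by induction on $n$.

For the second, corresponding composites have the same direct derivations along $\langle\tau\rangle$. Every $\cM$-morphism out of $S(\langle\tau\rangle)$ is a seed, so their conditions are equivalent.
\end{proof}

\begin{remark}[The linear case]\label{rem:compare}
Effective unions provide joins, so the assumptions of~\cite{BK} imply (J) and (H) for linear rules. Our overlaps are then those of~\cite{BK}. To see this, take a two-step derivation with first step $\delta_1$ as in~\eqref{eq:dd}. Let $N$ be the join in $Y$ of $m^*$ and the second match, and put $D'=N\times_YD$. By effective unions, the least support is $A=I+_KD'$. By (A2), $D\times_XA=D'$ and $\varphi_{\delta_1}(A)=N$. So the derivation is minimal exactly when $Y$ is the pushout of these two subobjects over their intersection and both squares of $\delta_1$ are pushouts.

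For linear DPO rules, conditions over $I$ and over $K$ are interchangeable. Theorem~\ref{thm:trans} converts the former into the latter. For the converse, use the match in place of the seed in~\eqref{eq:trans}. In the ``$\Rightarrow$'' direction of the proof, one then obtains $\varepsilon=\varepsilon'\circ\delta$ by restricting $\varepsilon$ to $n$, since pushout complements along $\cM$-morphisms are unique~\cite{EGHLO}. We thus recover the theorems of~\cite{BK}, with the convention that a composite which can never be applied is not admissible.
\end{remark}

\subsection{Finite conditions, rule algebras and arbitrary matches}\label{sec:fin}

Call $\bfC$ \emph{concretely finite} if it has a faithful functor to finite sets with the following properties, where $|X|$ is the size of the underlying set.
\begin{itemize}
\item It sends $\cM$-morphisms to injections, and pushouts along $\cM$-morphisms to pushouts.
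\item There are finitely many objects of each size, up to isomorphism.
\item Any two morphisms with a common codomain have a hull, whose underlying set is the union of their images.
\end{itemize}
Then (J) holds. Finite directed or undirected multigraphs are examples, with the set of vertices and edges. So are finite simple graphs, with the set of vertices.

\begin{theorem}\label{thm:fin}
Let $\bfC$ be concretely finite.
\begin{enumerate}
\item[(i)] A minimal derivation along $(r_n,\dots,r_1)$ has $|X_0|\le\sum_j|I_j|$, where $I_j$ is the input of $r_j$. There are finitely many up to isomorphism.
\item[(ii)] $\Trans$ sends finite conditions to finite conditions of no greater nesting depth.
\item[(iii)] For DPO, $\sat$ is equivalent to $\true$ if $\bfC$ is adhesive or the rules are linear. In finite directed simple graphs it is equivalent to a finite condition. In these cases, and always for SqPO, $\ac_\mu$ is equivalent to a finite condition whenever $\ac_1$ and $\ac_2$ are finite.
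\item[(iv)] Assume (H). On the free abelian group generated by rules with conditions, up to isomorphism and equivalence, the product $[R_2]*[R_1]=\sum_\mu[R_\mu]$ is associative. The sum ranges over isomorphism classes of admissible overlaps.
\end{enumerate}
\end{theorem}
\begin{proof}
(i), (ii) In~\eqref{eq:dd}, the elements of $D$ outside $K$ map bijectively onto the elements of $Y$ outside $O$, and those of $K$ map into $I$. So each hull in~\eqref{eq:three} has at most $|I|+|B|$ elements. With the proof of Lemma~\ref{lem:core}, this gives the bound in (i). It also bounds $|X|$ in a minimal pair $(\delta,q)$.

For given $r$ and $X$ there are finitely many direct derivations. For SqPO they are determined by the match, and for DPO we have $|D|=|X|-|I|+|K|$. This proves (i) and shows that~\eqref{eq:trans} is a finite disjunction. Each quantifier is replaced by a disjunction of single quantifiers, so the depth does not grow.

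(iii) Consider the cube with top $\Box(K,K_1,D,D_1)$ and bottom $\Box(K_2,N,D_2,X)$, built from a seed $k$. Top and bottom are pushouts, and the two side faces at $K$ are pullbacks. If $\bfC$ is adhesive, or if all morphisms are in $\cM$, the van Kampen property makes $\Box(D,D_1,D_2,X)$ a pullback.

For simple graphs, apply this to the vertex sets: $D\to D_2\times_XD_1$ is bijective on vertices. So $k$ is unsaturated exactly when an edge of the pullback is missing from $D$. By~\eqref{eq:satpb}, the subgraph induced by $K$ and the ends of that edge is already unsaturated. Hence $\sat$ needs only the conjuncts with $|D'|\le|K|+2$.

(iv) By Theorem~\ref{thm:assoc}, it suffices to show that overlaps have no non-trivial automorphisms, for then the iterated sums count isomorphism classes of iterated overlaps. An automorphism fixes the elements of both matches. It therefore fixes the elements of the middle object $D_1$ of $\bar\mu_1$ that lie over the second match, since each comes from the rule or is determined by its image in $X_1$. By minimality, the images of these elements and the first match cover $X_0$. So the automorphism is the identity on $X_0$.

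Finally, an automorphism of a direct derivation~\eqref{eq:dd} that fixes $X$ is trivial. For SqPO this follows from the universal properties. For DPO it follows because the elements of $D$ outside $K$ inject into $X$. Apply this to the two steps in turn.
\end{proof}

Matches outside $\cM$ are handled by the quotient-rule method of Habel, M\"uller and Plump~\cite{HMP}. A \emph{general derivation} is a diagram~\eqref{eq:dd} whose vertical morphisms are arbitrary. It is a \emph{quotient} if its seed factors through no proper subobject.

\begin{proposition}\label{prop:matches}
Consider all rules, and assume (J). Suppose that $\bfC$ has pushouts and that every morphism has a hull. The general derivations along $r$ are exactly the stacks $\varepsilon\circ\delta$ of a quotient $\delta$ along $r$ and a direct derivation $\varepsilon$ along $\bar\delta$. This factorization is unique up to isomorphism. The seed satisfies $\ac$ if and only if $s(\varepsilon)\vDash\Trans(\bar\delta,s(\delta),\ac)$.
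\end{proposition}
\begin{proof}
Such stacks are general derivations, by pushout composition and Lemma~\ref{lem:fpc}(ii). Conversely, factor a seed as $ns'$, where $n$ is its hull. For DPO, build $\delta$ from $s'$ by two pushouts. For SqPO, pull the input square back along $n$, and then form a pushout. As in Lemma~\ref{lem:res}, the remaining squares form a direct derivation with seed $n$.

In any factorization of the stated kind, the hull lies below $s(\varepsilon)$, and equals it because $\delta$ is a quotient. This gives uniqueness. The last claim is Theorem~\ref{thm:trans}.
\end{proof}

So a rule with conditions and arbitrary matches is equivalent to a family of rules with conditions and matches in $\cM$. Under (H), Theorems~\ref{thm:conc} and~\ref{thm:assoc} apply to that family.

\section{Necessity of the assumptions}

\subsection{The converse of the concurrency theorem}

We isolate the synthesis part of the concurrency theorem for rules without conditions. The definition does not prescribe what the overlaps are.

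\begin{definition}\label{def:cp}
The \emph{concurrency property} holds if, for all rules $r_1,r_2$, there is an isomorphism-closed class $\Omega$ of derivations along $(r_2,r_1)$ such that:
\begin{itemize}
\item every derivation $\sigma$ along $(r_2,r_1)$ has exactly one support $A$ with $\sigma|_A\in\Omega$;
\item writing $\sigma=e\circ\sigma|_A$ for this $A$, the contraction $\con e$ is a direct derivation.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:nec}
The concurrency property holds if and only if (J) and (H) hold. It therefore implies concurrency and associativity for all rules with nested conditions.
\end{theorem}
\begin{proof}
\emph{``$\Leftarrow$'' direction.} Let $\Omega$ be the class of minimal derivations, and apply Lemmas~\ref{lem:core} and~\ref{lem:H}.

\emph{``$\Rightarrow$'' direction.} The distinguished support $A$ of $\sigma$ is its least support. Indeed, for any support $A'$, the distinguished support of $\sigma|_{A'}$ is also distinguished for $\sigma$. It thus equals $A$, and $A\le A'$.

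Let~\eqref{eq:dd} and $b:B\mono D$ be given. The input square of~\eqref{eq:dd} defines a direct derivation from $X$ to $D$ along $(K=K\to I)$. Follow it with the identity rule on $B$, at the match $b$. The supports of this derivation are the subobjects through which $m$ and $\bar\imath\, b$ factor. There is a least one, so (J) holds.

Now regard an aligned pair $e$ as a derivation along its own top row. Its least support is its first match, and the restriction to that support has identities as its vertical morphisms. The corresponding extension is $e$ itself. So $\con e$ is a direct derivation, and (H) holds by Lemma~\ref{lem:H}.
\end{proof}

\subsection{Examples and counterexamples}

Each of the next three categories has pullbacks, pushouts and an $\cM$-partial map classifier $T$. By Lemma~\ref{lem:pmc}, each is $\cM$-adhesive and satisfies Assumption~\ref{as} for all rules.

\begin{example}[(J) is not automatic]
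An object is a set $V$ with a family of subsets, its \emph{members}, that contains $V$ and is closed under binary intersections. A morphism is a function under which preimages of members are members. Pullbacks and pushouts are formed on sets, with the least and the greatest suitable family respectively. The class $\cM$ consists of the inclusions of members, with the induced family. The object $TV$ is $V\sqcup\{\star\}$, whose only new member is the whole set.

Equip $\mathbb N$ with the members $\emptyset$, $\{0\}$, $\{1\}$ and $\{0,1\}\cup[n,\infty)$ for $n\ge2$. Then $\{0\}$ and $\{1\}$ have no join. So the concurrency property fails even for linear DPO rules, although (H) holds for them.
\end{example}

\begin{example}[Undirected multigraphs]\label{ex:ugraph}
In a finite undirected multigraph, each edge has a set of one or two ends, and $\cM$ is the class of injective morphisms. This is the running example of~\cite{BK}. Pushouts are formed on vertices and edges separately. An edge of a pullback is a compatible pair of edges, together with a set of one or two vertices that projects onto the ends of each. The classifier adds a vertex $\star$, and then a new edge on every set of one or two vertices.

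In the FPC of $K\to I\mono X$, the vertices are those of $K$ and those of $X$ outside $I$. The edges are those of $K$ and, for each edge of $X$ outside $I$, one copy on every set of one or two vertices that maps onto its ends.
\end{example}

\begin{example}[(H) is weaker than stability]\label{ex:L}
Let $L$ be a finite lattice. An \emph{$L$-graph} is a finite set $V$ with a labeling $\lambda:V^2\to L$. Morphisms satisfy $\lambda(u,v)\le\lambda(fu,fv)$, and $\cM$ consists of the label-preserving injections. Pullbacks take meets of labels, and pushouts take joins over preimages. The classifier adds a vertex and labels all new pairs by $\top$. This category is concretely finite. In the FPC of $K\to I\mono X$, a pair not contained in $K$ has the label of its image in $X$.

For SqPO, (H) holds for all rules. In~\eqref{eq:mid}, the three objects $D_1$, $X$ and $D_2$ have the same set $W$ of vertices outside the top row, and so does $D=D_2\times_XD_1$. A pair of $D$ that meets $W$ has the label of its image in $D_1$, because that label is below the one in $X$, which equals the one in $D_2$. Now fix a pair of $D_2$ that meets $W$. Its preimages in $D$ correspond bijectively to the preimages in $D_1$ of its image in $X$. The join of their labels is therefore its own label. Hence $D_2=K_2+_KD$.

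However, suppose that $x\wedge(y\vee z)\neq(x\wedge y)\vee(x\wedge z)$ in $L$. Consider the pushout that merges $a$ and $b$, where $\lambda(a,w)=y$, $\lambda(b,w)=z$ and all other labels are $\bot$. Pull it back along the morphism that lowers $\lambda(*,w)$ to $x\wedge(y\vee z)$. The result is not a pushout. So Theorems~\ref{thm:conc} and~\ref{thm:assoc} also cover categories in which pushouts along $\cM$ are not stable.
\end{example}

Theorem~\ref{thm:nec} concerns composites formed by pullback. The following obstructions do not depend on how composites are formed. Say that a set of rules with conditions \emph{realizes} $(R_2,R_1)$ if, up to isomorphism, it rewrites $X$ to $Y$ in one step exactly when there is a derivation along $(R_2,R_1)$ from $X$ to $Y$. Let $M_3=\{\bot,x,y,z,\top\}$ be the lattice with three atoms $x,y,z$.

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(i)] For SqPO in finite undirected multigraphs, no finite set of rules with conditions realizes $(r_{\mathrm{split}},r_{\mathrm{merge}})$.
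\item[(ii)] The same holds for DPO in $M_3$-graphs, where the rules~\eqref{eq:ms} have all labels $\bot$.
\item[(iii)] For DPO in finite directed multigraphs, some pair of rules with finite conditions on their inputs is not realized by any finite set of rules whose conditions depend only on the match.
\end{enumerate}
In cases (i) and (ii), composition of rules without conditions along overlaps is not associative.
\end{theorem}
\begin{proof}
In (i) and (ii) we give two-step derivations from $X_n$ to $Y_n$ such that no fixed rule rewrites $X_n$ to $Y_n$ once $n$ is large. This suffices, since conditions only remove derivations.

(i) Let $X_n$ have vertices $a,b,v$, with $n$ edges between $a$ and $v$, $n^2$ between $b$ and $v$, and $n^3$ between $a$ and $b$. Merge $a$ and $b$, and split the resulting vertex. By Example~\ref{ex:ugraph}, the result $Y_n$ has $2n+2n^2+3n^3$ edges.

Apply a fixed rule to $X_n$, and let $c_u$ be the number of vertices of $D$ over $u$. An unmatched edge between $u$ and $u'$ has $c_uc_{u'}$ copies. So the result has
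\[
c_ac_v\,n+c_bc_v\,n^2+c_ac_b\,n^3+\kappa
\]
edges, where the $c_u$ and $|\kappa|$ are bounded in terms of the rule. For large $n$, equality of the two counts forces $c_ac_v=c_bc_v=2$ and $c_ac_b=3$. Then $(c_ac_bc_v)^2=12$, which is impossible.

(ii) Let $X_n$ have vertices $a,b,w_1,\dots,w_n$, with $\lambda(a,w_i)=x$, $\lambda(b,w_i)=y$ and all other labels $\bot$. Merging gives $\lambda(*,w_i)=\top$. Since $y\vee z=\top$, one result of splitting is the graph $Y_n$ with $\lambda(1,w_i)=y$, $\lambda(2,w_i)=z$ and all other labels $\bot$.

Apply a rule with $|I|<n$ to $X_n$. Some $w_i$ is unmatched. The label $x$ of $(a,w_i)$ is then the join of the labels of its preimages in $D$. As $x$ is an atom, one of these labels is $x$. So the result has a label $\ge x$, and it is not $Y_n$.

(iii) Let $R_1=(r_{\mathrm{split}},\true)$. Let $R_2$ be the empty rule, with the condition that no vertex has both an incoming and an outgoing edge. Let $X_n$ have vertices $v,u,w$, with $n$ edges $v\to u$ and $n$ edges $u\to w$. Splitting $u$ suitably gives a derivation along $(R_2,R_1)$ from $X_n$. So some rule of a realizing set applies to $X_n$.

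For large $n$, its match omits an edge $f:v\to u$ and an edge $g:u\to w$. In the pushout complement $D$, move the source of the copy of $g$ to the target of the copy of $f$. Both vertices lie over $u$, so this gives another pushout complement for the same match. The resulting graph violates the condition of $R_2$, a contradiction.

For the last claim, let $r_0$ be the identity rule on $X_n$, in case (i) or (ii). The bracketing $r_{\mathrm{split}}(r_{\mathrm{merge}}\,r_0)$ has a composite with input $X_n$ and output $Y_n$, given by the two steps above. Now take a composite for $(r_{\mathrm{split}}\,r_{\mathrm{merge}})\,r_0$ whose input is isomorphic to $X_n$. By finiteness, the match of $r_0$ in it is an isomorphism. So its output is the result of applying some $r_\mu$ to $X_n$, where $\mu$ is an overlap of $r_{\mathrm{split}}$ and $r_{\mathrm{merge}}$. There are finitely many such $\mu$ by Theorem~\ref{thm:fin}(i). For large $n$, the output is therefore not $Y_n$.
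\end{proof}

\section{Conclusion and Outlook}

For DPO and SqPO rewriting in an $\cM$-adhesive category, the concurrency property is equivalent to (J) and (H). Whenever it holds, it extends to rules with nested conditions, and their composition is associative. Conditions also enlarge the scope of the theory: the saturation condition makes non-linear DPO rewriting compositional in every quasi-topos.

The equivalence refers to Definition~\ref{def:cp}, in which overlaps are unique and spans are composed by pullback. We have not shown that associativity alone forces (H), nor that every failure of (H) rules out all other notions of composite. Theorem~\ref{thm:counter} establishes both failures in two particular categories. It is natural to ask whether richer rules, such as those of AGREE~\cite{AGREE}, restore compositionality for undirected multigraphs.

\appendix
\section{Technical lemmata}

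Both lemmata are known; see~\cite{CHHK,Loewe} for the first and~\cite{Heindel,AGREE} for the second. We include short proofs.

\begin{lemma}\label{lem:fpc}
Provided that the pullbacks involved exist:
\begin{enumerate}
\item[(i)] The pullback of an FPC $\Box(K,I,D,X)$ along any $X'\to X$ is an FPC.
\item[(ii)] If $\Box(K,I,D',A)$ is an FPC and $\Box(D',A,D,X)$ is a pullback, then the latter is an FPC if and only if the stacked square $\Box(K,I,D,X)$ is.
\item[(iii)] If $\Box(K,K_1,D,D_1)$ and $\Box(K_1,I,D_1,X)$ are FPCs, then so is $\Box(K,I,D,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Mark the pulled-back objects by primes. For $Z\to X'$ we have
\[
\Hom_{X'}(Z,D')\cong\Hom_X(Z,D)\cong\Hom_I(Z\times_XI,K)\cong\Hom_{I'}(Z\times_{X'}I',K').
\]

(ii) The map~\eqref{eq:fpc} for the stacked square is the composite
\[
\Hom_X(Z,D)\to\Hom_A(Z\times_XA,D')\to\Hom_I(Z\times_XI,K),
\]
whose second factor is bijective.

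(iii) A morphism $Z\to D$ over $X$ is a morphism $f:Z\to D_1$ over $X$ together with a lift of $f$ to $D$. By the second FPC, $f$ corresponds to its restriction $Z\times_XI\to K_1$. Since $Z\times_{D_1}K_1=Z\times_XI$, the first FPC identifies the lifts of $f$ with the lifts of that restriction to $K$.
\end{proof}

An \emph{$\cM$-partial map classifier} assigns to each object $B$ a morphism $\eta_B:B\mono TB$ such that every span $Z\leftarrowtail Z'\to B$ is the pullback of $\eta_B$ along a unique $Z\to TB$.

\begin{lemma}\label{lem:pmc}
Let a category have pullbacks and pushouts. Let $\cM$ be a class of monomorphisms that contains the isomorphisms and is closed under composition and pullback. If there is an $\cM$-partial map classifier, then FPCs along $\cM$-morphisms exist and the category is $\cM$-adhesive.
\end{lemma}
\begin{proof}
The FPC of $K\to I\mono X$ exists and equals $X\times_{TI}TK$~\cite[Thm.~1]{AGREE}. By~\eqref{eq:fpc}, pullback along an $\cM$-morphism then has a right adjoint, and so preserves pushouts. This is one half of the van Kampen property.

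For the other half, let $D=B+_AC$. Let $B'\mono B$ and $C'\mono C$ restrict to the same subobject $A'$ of $A$, and put $D'=B'+_{A'}C'$. The classifying morphisms $B\to TD'$ and $C\to TD'$ agree on $A$, and so induce $D\to TD'$. The pullback of $\eta_{D'}$ along this morphism is a subobject of $D$ that restricts to $B'$ and $C'$. By the first half, it is their pushout $D'$. So $D'\to D$ is in $\cM$ and the two front faces of the cube are pullbacks.

Finally, if $A\to B$ is in $\cM$, take $B'=A'=A$ and $C'=C$. This shows that $C\to D$ is in $\cM$.
\end{proof}

\end{document}
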